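\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title{Zero-sum arithmetic progressions in bounded-sum sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N(k,t,q)$ be the length from which every $\{-1,1\}$-sequence with sum in $[-q,q]$ has $k$ consecutive terms with sum in $[-t,t]$. This number was determined by Caro, Hansberg and Montejano. We prove that the corresponding threshold for $k$-term arithmetic progressions is at least $(1-o(1))N(k,t,q)-2k$ as $k\to\infty$, uniformly in all $t$ and $q$. Thus their theorem remains asymptotically sharp when every common difference is allowed.

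For zero-sum $\{-r,s\}$-sequences we show that the threshold for a zero-sum $k$-term progression is $\frac{rs}{(r+s)^2}k^2+O(k^{5/4+\varepsilon})$. This proves their conjecture of quadratic growth, with the optimal constant. We also show that for $r=s=1$ the error term is not $O(k)$.
\end{abstract}

\section{Introduction}

By the theorems of Roth \cite{Ro} and of Matou\v{s}ek and Spencer \cite{MS}, the largest imbalance that every function $f:[n]\to\{-1,1\}$ must have on some arithmetic progression is of order $n^{1/4}$. Caro, Hansberg and Montejano \cite{CHM} asked instead when a nearly balanced set is unavoidable. Let $q\ge0$, $0\le t<k$ and $t\equiv k\pmod 2$. Let $N(k,t,q)$ be the least $N\ge k$ such that, for all $n\ge N$, every $f:[n]\to\{-1,1\}$ with $|\sum_{i\le n}f(i)|\le q$ has $k$ consecutive values with sum in $[-t,t]$. Their main theorem, together with its sharpness, states that
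\begin{equation}\label{eq:N}
N(k,t,q)=\max\left\{k,\ \frac{k^2}{2(t+2)}+\frac{q-s_0}{t+2}k-\frac t2+s_0\right\},
\end{equation}
where $s_0\in[0,t+1]$ is the residue of $q+\frac{k-t-2}{2}$ modulo $t+2$.

Define $M(k,t,q)$ in the same way, with $k$-term arithmetic progressions in place of $k$ consecutive integers. Clearly $M\le N$, and it is asked in \cite{CHM} whether the additional differences lower the threshold. The authors also consider, for $r+s$ dividing $k$, the length $M(r,s,k)$ from which every zero-sum $\{-r,s\}$-sequence has a zero-sum $k$-term progression, and conjecture that it has order $k^2$. The best previous bounds are due to Sun \cite{Sun}, who proved
\[
M(1,1,k)\ge\frac{k^2}{6}-O(k)\qquad\text{and}\qquad \Omega(k^{1.475})\le M(r,s,k)\le\frac{rs}{(r+s)^2}k^2+O(k).
\]
He also showed that, for $r=s=1$, the constant $\frac14$ is attained along a special sequence of values of $k$. His constructions are periodic with period close to $k$, an idea that we use in Proposition \ref{prop:odd} and Section 3.

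In this paper we determine the threshold for progressions asymptotically, over the whole range of (\ref{eq:N}). In Theorem \ref{thm:main} we prove that, for every $\varepsilon>0$, all $k\ge k_0(\varepsilon)$ and all $t$ and $q$,
\[
(1-\varepsilon)N(k,t,q)-2k\le M(k,t,q)\le N(k,t,q).
\]
Hence $M/N\to1$ whenever $k\to\infty$ and $N/k\to\infty$, for instance when $t=o(k)$ and $q$ is arbitrary. Neither of the two conditions can be dropped (see Example \ref{ex:needed}).

In Section 3 we prove the conjecture of \cite{CHM} for all $r$ and $s$, with the optimal constant and a power saving in the error term (Theorem \ref{thm:rs}). In particular, $M(1,1,k)=k^2/4+O(k^{6/5+\varepsilon})$ for all even $k$.

In Section 4 we show that progressions do lower the threshold in the second-order term. For every $D$, a positive proportion of all $k$ satisfy $M(1,1,k)\le k^2/4-Dk$ (Theorem \ref{thm:below}), whereas $N(k,0,0)\ge k^2/4-k/2$. We do not determine the order of this term, and we discuss it in the last section.

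\section{Sequences without progressions of small weight}

As in \cite{CHM}, we write $[n]=\{1,\dots,n\}$, call $f(Y)=\sum_{y\in Y}f(y)$ the \emph{weight} of $Y$, and call a set of $k$ consecutive integers a \emph{$k$-block}. A \emph{$k$-progression} is a $k$-term arithmetic progression with positive difference. We use freely that an integer $K$ has $K^{o(1)}$ divisors and $o(\log K)$ distinct prime divisors. Put
\[
N^*=\frac{k(k/2+q)}{t+2},\qquad\text{so that}\qquad N(k,t,q)\le\max\{k,N^*\}.
\]

If $F$ has period $K$ and $g\mid K$, let $F_g(a)$ be the weight of $[K]\cap(a+g\Z)$. A $K$-progression $A$ with first term $a$ and difference $d$ satisfies
\begin{equation}\label{eq:per}
F(A)=gF_g(a),\qquad g=\gcd(d,K).
\end{equation}
For even $k$, let $\Phi$ be the $k$-periodic function equal to $-1$ on $[k/2]$ and to $1$ on the rest of $[k]$. By (\ref{eq:per}), every $k$-progression $A$ with difference $d$ satisfies
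\begin{equation}\label{eq:Phi}
\Phi(A)\in\{0,\pm\gcd(d,k)\},\qquad\text{and}\qquad\Phi(A)=0\ \text{ if $d$ is odd}.
\end{equation}

We need three results from discrepancy theory.
\begin{itemize}
\item[(D1)] (Beck and Fiala \cite{BF}.) If each point of a finite set $X$ lies in at most $\Delta$ members of a family, then any $\varphi:X\to[-1,1]$ can be rounded to a $\{-1,1\}$-valued function so that the weight of each member changes by at most $2\Delta$.
\item[(D2)] For $X\subseteq\{0,\dots,n\}$, any $\varphi:X\to[0,1]$ can be rounded to a $\{0,1\}$-valued function so that the weight of $A\cap X$ changes by $O(n^{1/4})$ for every progression $A$. This is the bound of \cite{MS} on hereditary discrepancy (see \cite[Section 5]{FXZ}), combined with the rounding theorem of Lov\'asz, Spencer and Vesztergombi \cite{LSV}.
\item[(D3)] (Lovett and Meka \cite{LM}.) Let $v_j\in\mathbb R^m$, $x_0\in[-1,1]^m$ and $\lambda_j\ge0$, with $\sum_je^{-\lambda_j^2/16}\le m/16$. Then some $x\in[-1,1]^m$ has at least $m/2$ coordinates equal to $\pm1$ and satisfies $|\langle x-x_0,v_j\rangle|\le\lambda_j\|v_j\|_2$ for all $j$.
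\end{itemize}

Call a $\{-1,1\}$-valued function \emph{$t$-free} if all $k$-blocks in its domain have weight at least $t+2$ and no $k$-progression has weight in $[-t,t]$.

\begin{lemma}\label{lem:free}
If $f$ is $t$-free on $[n+k]$ and $f([n])\le q$, then $M(k,t,q)>n$.
\end{lemma}

\begin{proof}
If $f([n])\ge-q$, restrict $f$ to $[n]$. Otherwise, since $f([x])>0$ when $x$ is the next multiple of $k$, we have $f([n'])=0$ for some $n<n'\le n+k$. Restrict $f$ to $[n']$.
\end{proof}

We give three constructions. The first has odd period and applies when $k$ is odd or $t$ is large.

\begin{lemma}\label{lem:odd}
Let $K$ and $S$ be odd, with $K$ large and $|S|\le K^{3/4}$. There is a $K$-periodic $F:\Z\to\{-1,1\}$ such that $F([K])=S$, $F([\frac{K-1}2])=-\frac K2+o(K)$, and $|gF_g(a)|\ge K^{3/4}$ for all $a$ and all divisors $g>1$ of $K$.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_\omega$ be the primes dividing $K$. Let $\pi_i$ equal $-1$ on $(p_i+1)/2$ classes modulo $p_i$ and $(p_i+1)/(p_i-1)$ on the others. Then $\pi_i$ has mean zero and $1\le|\pi_i|\le2$. With $\delta=4^{\omega+1}K^{-1/5}=o(1)$, define $\varphi:[K]\to[-1,1]$ by
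\[
\varphi(x)=(1-\delta)\operatorname{sgn}(x-K/2)+\frac SK+K^{-1/5}\sum_i4^i\pi_i(x).
\]
For $g\mid K$ we have
\[
g\varphi_g(a)=K^{4/5}\sum_{p_i\mid g}4^i\pi_i(a)+S+O(g).
\]
If $g>1$, the last term of this sum exceeds the total of the others, in absolute value, by at least $1$.

Apply (D1) to $[\frac{K-1}2]$ and all classes modulo all divisors of $K$. Then change $K^{o(1)}$ values to make the total weight exactly $S$. The weights of these sets move by at most $K^{o(1)}$, which proves all the assertions for $g\le K^{3/4}$. For larger $g$ it suffices to note that $F_g(a)$ is odd.
\end{proof}

\begin{proposition}\label{prop:odd}
For every $\varepsilon>0$ there is $t_0$ such that $M(k,t,q)\ge(1-\varepsilon)N^*-2k$ for all $q$, provided that $k$ is large in terms of $\varepsilon$ and either $k$ is odd or $t\ge t_0$.
\end{proposition}

\begin{proof}
If $t\le k^{0.7}$, let $K\in\{k,k+1\}$ be odd, put $S=t+2+K-k$ and $b=(K-1)/2$, and take $F$ from Lemma \ref{lem:odd}. By (\ref{eq:per}), the weight of a $k$-progression is within $K-k$ of $gF_g(a)$. So $F$ is $t$-free.

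If $t>k^{0.7}$, let $K\in[k,k+k^{0.6}]$ be a prime \cite{BHP} and put $b=(k-t-2)/2$. Let $F$ be $K$-periodic, equal to $-1$ on $[b]$ and to $1$ on the rest of $[K]$. Again $S:=F([K])=t+2+K-k$. A $k$-progression has at most $b$ negative terms unless $K$ divides its difference, in which case its weight is $\pm k$. So $F$ is $t$-free.

In both cases we may assume $S\le(1+\varepsilon/2)(t+2)$. For $j=\lfloor(q-F([b]))/S\rfloor$ we have $F([jK+b])\le q$. Lemma \ref{lem:free} gives $M>jk\ge(1-\varepsilon)N^*-2k$.
\end{proof}

The second construction is intended for large $q$. It uses the $2$-adic valuation $v_2$.

\begin{proposition}\label{prop:adic}
Fix an even $t$ and $\gamma>0$. For all large even $k$ and all $q$,
\[
M(k,t,q)\ge\frac{kq}{t+2+\gamma}-O_{t,\gamma}(k).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:free}, it suffices to find $L=O_{t,\gamma}(1)$ and a $t$-free $f$ on $\Z^+$ such that
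\begin{equation}\label{eq:dens}
f([n])\le(t+2+\gamma)n/k\qquad\text{whenever }2^Lk\mid n.
\end{equation}
Write $k=2^aw$ with $w$ odd. For a $k$-progression $A$ with first term $x_0$ and difference $d$, put $j=v_2(d)$, $g=\gcd(d,w)$ and $\Gamma=x_0+2^j\Z$. Then $A$ meets an odd number $w/g$ of classes modulo $w$, each in a progression of $2^ag$ terms whose difference has valuation $j$. Any $2^a$ consecutive terms of such a progression meet each class modulo $2^{j+a}$ in $\Gamma$ exactly once.

Choose $b$ and $L_0$ with $2^b>t+3$ and $2^{1-L_0}\le\min\{\gamma,1\}$, and put $c=b+L_0+2$.

\medskip\noindent\emph{Case 1: $a\ge b+c$.}
We define signs $e_0,e_1,\dots$ and write $S_j=\sum_{i=0}^{a-1}e_{j+i}2^{a-1-i}$. Let $e_0=1$ and $e_1=\dots=e_{a-b-1}=-1$. These contribute $2^b$ to $S_0$, so the next $b$ signs can be chosen to make $S_0=t+3$. Let $e_a=\dots=e_{a+L_0-1}=-1$, and let the later signs alternate. For $j\ge1$ the sign $e_j$ recurs among the next $c$ signs, so $|S_j|\ge2^{a-c}$. Hence $t+3\le|S_j|<2^a$ for all $j\ge0$.

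Put $f(x)=e_{v_2(x)}$ if $w\mid x$. Let $f=1$ on half of the other classes modulo $w$, and $f=-1$ on the rest. If $A$ misses $w\Z$ or $0\notin\Gamma$, then $f(A)$ is an odd multiple of $2^ag$. Otherwise $f(A)$ is within $g$ of $g(2^{a+1}z+S_j)$ for some integer $z$. In either case $|f(A)|\ge t+2$. A $k$-block has weight $t+3+f(x)$, where $x$ is the multiple of $k$ in it, and $f(x)=-1$ unless $2^{L_0}k\mid x$. So $f$ is $t$-free and (\ref{eq:dens}) holds with $L=L_0$.

\medskip\noindent\emph{Case 2: $a<b+c$.}
Now $a$ is bounded and $w$ is large. Fix an odd $S<0$ such that
\[
R:=\frac{t+2}2-2^{a-1}S\ge2^a+3(t+3).
\]
Fix $J$ with $2^J>2^aR$, and then $L>2J$ with $R2^{J+1-L}<\min\{\gamma,2^{-a-1}\}$. Take $F$ from Lemma \ref{lem:odd} with $K=w$. It has $R$ consecutive negative values, so after a translation $F=-1$ on $[R]$. For $y\in[R]$ put
\[
z_y=2^{a-1}+2^ay+4^ay^2,\qquad Q_y=\{x:v_2(x+z_y)\in\{L,L+2,L+4,\dots\}\},\qquad P_y=2^a\Z\cup Q_y.
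\]
Since $v_2(z_y-z_{y'})=a+v_2(y-y')$, the $z_y$ are distinct modulo $2^J$. Obtain $f$ from $F$ by changing the value to $1$ on $P_y\cap(y+w\Z)$, for each $y\in[R]$. As $Q_y$ lies in one class modulo $2^L$, inequality (\ref{eq:dens}) holds.

\emph{Suppose that $g=1$.} With $n_y=|A\cap P_y\cap(y+w\Z)|\le2^a$, we have
\[
f(A)=t+2+2\Big(\sum_yn_y-R\Big).
\]
If $\Gamma$ meets $2^a\Z$, as it does for blocks, then all $n_y\ge1$ and $f(A)\ge t+2$. Otherwise only the sets $Q_y$ contribute. We claim that then $\sum n_y\le\max\{2^a,2R/3+1\}$, which gives $f(A)\le-(t+2)$.

If $j\ge J$, then $\Gamma$ meets at most one $Q_y$ and the claim follows. If $j<J$, then all $n_y\le1$ because $j+a\le L$, and it suffices to exclude $n_{y-1}=n_y=n_{y+1}=1$. Let $x_1,x_2,x_3$ be the corresponding points of $A$. Then $v_2(x_2-x_1)=a$, so $j\le a$. Also $v_2(x_1-2x_2+x_3)=2a+1$. But $x_1-2x_2+x_3=dwz$ for an integer $z$ with $|z|<2^{a+1}$, so this number is zero or has valuation at most $2a$. This contradiction proves the claim.

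\emph{Suppose that $g>1$.} Let $\rho_y$ be the relative density of $P_y$ in $\Gamma$, and let $I=[R]\cap(x_0+g\Z)$. For each $i\ge a$, the set $P_y$ is a union of classes modulo $2^{j+i}$, except within the class of $-z_y$. Hence, uniformly in $j$ and $A$,
\[
\frac{f(A)}{2^ag}=F_g(x_0)+\Sigma+o(1)\quad\text{as }g\to\infty,\qquad\text{where }\Sigma=2\sum_{y\in I}\rho_y.
\]
Here $F_g(x_0)$ is odd, and there are four possibilities.
\begin{itemize}
\item If $\Gamma\subseteq2^a\Z$, then $\Sigma=2|I|$.
\item If $\Gamma=2^j\Z$ with $j<a$, then $\Sigma=|I|2^{j+1-a}+\frac43|I|2^{j-L}$, and the last term is less than $2^{-a-1}$.
\item If $\Gamma$ misses $2^a\Z$ and $j<J$, then $0\le\Sigma\le R2^{J+1-L}<\frac12$.
\item If $\Gamma$ misses $2^a\Z$ and $j\ge J$, then at most one $\rho_y$ is nonzero, and it lies in $[0,\frac13]\cup\{\frac23,1\}$.
\end{itemize}
In each of them $\Sigma$ is at distance at least $2^{-L}$ from the odd integers. So $|f(A)|>t$ when $g$ exceeds some constant $G$. For $1<g\le G$, Lemma \ref{lem:odd} gives $|f(A)|\ge2^aw^{3/4}-2^{a+1}GR>t$.
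\end{proof}

There remains the range where $k$ is even, $t$ is bounded and $q=O(k)$. Here we shall add to $\Phi$ a small bias in every residue class of every prime up to $O(k)$, and then round with an error smaller than the bias. The next two lemmas provide the bias for small and for large primes.

\begin{lemma}\label{lem:small}
For $D\ge2$ there are positive integers $c_p\le D^{o(1)}$, indexed by the primes, such that $\sum_{p\in\mathcal P}c_p(p\one_{p\mid a}-1)\ne0$ for every integer $a$ and every nonempty set $\mathcal P$ of primes with product at most $D$.
\end{lemma}

\begin{proof}
Let $L=o(\log D)$ be the largest size of such a set, and let $\Pi\le4^L$ be the product of the primes up to $L$. Put $c_p=\Pi/p$ for $p\le L$, and $c_p=\Pi$ otherwise. If $\mathcal P$ contains some $p\le L$, the sum is congruent to $-\Pi/p\not\equiv0$ modulo $p$. Otherwise it is $\Pi(z-|\mathcal P|)$, where $z=0$ or $z>L$.
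\end{proof}

\begin{lemma}\label{lem:large}
Fix a positive integer $C$ and let $n=Ck^2$. There is $\psi:[n]\to\Z$ such that, uniformly as $k\to\infty$, we have $\psi([x])=o(\sqrt k)$ for $x\le n$, and $\psi(A)=k\beta(A)+o(k)$ for all $k$-progressions $A\subseteq[n]$. Here $\beta(A)=O(1)$ is an integer, which is nonzero if the difference of $A$ has a prime factor greater than $k^{1/5}$.
\end{lemma}

\begin{proof}
All differences are at most $2Ck$. Let $p$ range over the primes in $(k^{1/5},2Ck]$. Partition $[p]$ into intervals $I$ of length $7$ or $8$. Let $\pi_{p,I}$ be $p$-periodic, equal to $1-|I|$ at the last point of $I$, to $1$ on the rest of $I$, and to $0$ on $[p]\setminus I$. We take
\[
\psi=\sum_{p,I}\sigma_{p,I}\pi_{p,I},\qquad\sigma_{p,I}\in\{1,-36\}.
\]
For a progression $A$ of any length, with first term $a$ and difference $d\le2Ck$, we have $\psi(A)=|A|\beta(A)+\ell_A$, where
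\[
\beta(A)=\sum_{p\mid d}\sum_I\sigma_{p,I}\pi_{p,I}(a),\qquad \ell_A=\sum_{p\nmid d}\sum_I\sigma_{p,I}\pi_{p,I}(A).
\]
At most five of our primes divide $d$. A sum of between one and five terms from $\{1,-6,-7\}$ is nonzero and at most $35$ in absolute value. Thus $\beta$ has the required properties for every choice of $\sigma$.

It remains to make $\psi([x])$ and $\ell_A$ small. These are linear forms in $O(k^2/\log k)$ variables $\sigma_{p,I}$. Their coefficients are bounded, because $\pi_{p,I}$ sums to zero over a complete residue system. For each $d\le2Ck$, cut each class modulo $d$ in $[n]$ into segments of $k'=\lceil k/\log^6k\rceil$ terms and a shorter remainder. We use three families of forms.
\begin{itemize}
\item[(i)] The $n$ forms $\psi([x])$. Each involves at most one variable per prime, so $O(k/\log k)$ variables.
\item[(ii)] The $O(k^2\log^{12}k)$ forms $\ell_A$, where $A$ is a union of consecutive segments and $|A|\le k$.
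\item[(iii)] The $O(k^4)$ forms $\ell_A$ with $|A|\le k'$. Each involves $O(k^2/\log^7k)$ variables.
\end{itemize}
For a $k$-progression $A$, the form $\ell_A$ is a sum of one form from (ii) and at most two from (iii).

Start at $\sigma=0$ and apply (D3) repeatedly, rescaled to $[-36,1]$, to the variables that have not reached an endpoint. Consider a round with $m$ such variables. Use $\lambda=4\sqrt{\log(m^{-1}k^2\log^{13}k)}$ for (ii), and also for (i) while $m>k^2/\log^{10}k$. Use $\lambda=9\sqrt{\log k}$ for (iii).

For smaller $m$ we treat (i) differently. If $|x-y|\ge8$, then $\psi([x])$ and $\psi([y])$ share a variable of $p$ only if $p\mid x-y-i$ for some $|i|\le7$. So they share at most $c=O(1)$ variables. Call a form in (i) \emph{heavy} if it involves more than $(2c+1)\sqrt m$ remaining variables. In each class of $x$ modulo $8$ there are fewer than $\lceil\sqrt m\rceil$ heavy forms, since that many would together involve more than $(2c+1)m-2cm=m$ variables. Use $\lambda=0$ for the heavy forms and $\lambda=9\sqrt{\log k}$ for the others.

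The hypothesis of (D3) holds until $m$ is bounded, and we round the last variables arbitrarily. As $m$ is at least halved in each round, the final values of the forms in (i), (ii) and (iii) are respectively
\[
O\left(\frac{\sqrt k\,(\log\log k)^{3/2}}{\sqrt{\log k}}+\frac{\sqrt k}{\log^2k}\right),\qquad O\left(k\sqrt{\frac{\log\log k}{\log k}}\right),\qquad O\left(\frac k{\log^2k}\right).\qedhere
\]
\end{proof}

In the rounding, an error of order $\sqrt k$ is acceptable on general progressions but not on blocks. We therefore round the partial sums, in a way that preserves the inequalities for blocks.

\begin{lemma}\label{lem:round}
Let $\gamma>0$, let $k$ be large in terms of $\gamma$, and let $\kappa\in\Z$. Suppose that $H:\{0,\dots,n\}\to\mathbb R$ satisfies
\[
\gamma\le H(x+1)-H(x)\le1-\gamma,\qquad H(x+k)-H(x)\ge\kappa+\gamma
\]
wherever these are defined. Then there is an integer-valued $h=H+O_\gamma(1)$ with $h(x+1)-h(x)\in\{0,1\}$, with $h(x+k)-h(x)\ge\kappa$, and with $h(A)=H(A)+O_\gamma(n^{1/4})$ for every progression $A$.
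\end{lemma}

\begin{proof}
Fix an odd integer $Q=2R+1\ge66/\gamma$. Applying (D2) to the fractional parts of $QH$, we get $H_1$ with values in $\frac1Q\Z$ such that $|H_1-H|\le1/Q$ and $H_1(A)=H(A)+O(n^{1/4})$.

Put $B_R=\{ik+c:|i|,|c|\le R\}$. Let $X\subseteq\{0,\dots,n\}$ be a maximal set in which no two distinct points differ by an element of $B_R$. The sets $z+B_R$ with $z\in X$ cover the domain, and every translate of $B_{4R}$ contains at most $64$ points of $X$. Define $b(ik+c)=2R-\max\{|i|,|c|\}$ on $B_{2R}$, and $b=0$ elsewhere. Choose $U_z$ independently and uniformly from $\{-R,\dots,R\}$, for $z\in X$, and put
\[
\theta(x)=\frac1Q\sum_{z\in X}\operatorname{sgn}(U_z)\min\{|U_z|,b(x-z)\}.
\]
Let $h(x)$ be the integer nearest to $H_1(x)+\theta(x)$. The function $\theta$ is bounded, and it changes by at most $64/Q$ when $x$ changes by $1$ or by $k$. Rounding is monotone and commutes with adding integers. So every outcome has all the required properties, except perhaps the last.

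For $y\in\frac1Q\Z$, the integer nearest to $y+U_z/Q$ has mean $y$. If $x\in z+B_R$, the term of $z$ in $\theta(x)$ is $U_z/Q$, and the other terms have mean zero. Hence $\mathbb Eh(x)=H_1(x)$.

Colour $X$ with $64$ colours so that the sets $z+B_{2R}$ of any one colour are disjoint. We fix the $U_z$ one colour at a time. For $z$ of the current colour and $y\in B_{2R}$, let $\Delta_{z,u}(y)$ be the change in the conditional expectation of $h(z+y)$ caused by setting $U_z=u$. Put $\Delta_{z,u}(y)=0$ if $z+y$ is outside the domain. Then $\sum_u\Delta_{z,u}(y)=0$. These numbers are bounded multiples of $Q^{-65}$, so only $O_\gamma(1)$ different arrays $(\Delta_{z,u}(y))_{u,y}$ occur.

Let $X'$ be the set of points of the current colour with a given array $(\Delta_u(y))$. By repeated use of (D2), partition $X'$ into $Q$ sets $X_u$ with $|X_u\cap A|=|X'\cap A|/Q+O_\gamma(n^{1/4})$ for all progressions $A$. Set $U_z=u$ on $X_u$. This changes the conditional expectation of $h(A)$ by
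\[
\sum_{y\in B_{2R}}\sum_u\Delta_u(y)\,|X_u\cap(A-y)|=O_\gamma(n^{1/4}).
\]
Summing over all arrays and colours gives the last property.
\end{proof}

\begin{proposition}\label{prop:mid}
Fix an even $t$, an integer $C\ge2$ and $0<\gamma<\frac18$. For all large even $k$ and all $q\le Ck$, we have $M(k,t,q)\ge(1-7\gamma)N^*$.
\end{proposition}

\begin{proof}
Let $n=Ck^2$. Take $\psi$ from Lemma \ref{lem:large} and $c_p$ from Lemma \ref{lem:small} with $D=2Ck$, and put $\xi(x)=\sum_{p\le k^{1/5}}c_p(p\one_{p\mid x}-1)$. Then
\[
\xi([x])=O(k^{0.41}),\qquad\xi(A)=k\alpha(A)+O(k^{0.41})
\]
for every $k$-progression $A\subseteq[n]$. The integer $\alpha(A)$ is nonzero if the difference of $A$ has a prime factor at most $k^{1/5}$.

Choose a real $W\in[k^{0.55},2k^{0.55}]$ such that
\begin{equation}\label{eq:W}
|(1-4\gamma)g-jW|\ge k^{0.52}\qquad\text{for all }g\mid k\text{ and all integers }j\ge1.
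\end{equation}
This is possible. For a given $g$, the values of $j$ that can violate (\ref{eq:W}) lie within a bounded factor of each other, so they exclude a set of $W$ of measure at most $\sum_j2k^{0.52}/j=O(k^{0.52})$. There are only $k^{o(1)}$ values of $g$.

For a large constant $B$, define
\[
\varphi=(1-4\gamma)\Phi+\frac{t+2+4\gamma}k+\frac B{\sqrt k}\psi+\frac Wk\xi,\qquad H(x)=\frac{x+\varphi([x])}2.
\]
All partial sums of the last two terms of $\varphi$ are $o(1)$. So Lemma \ref{lem:round} applies with $\kappa=(k+t+2)/2$. Put $f(x)=2(h(x)-h(x-1))-1\in\{-1,1\}$. Every $k$-block has weight at least $t+2$. For a $k$-progression $A$ with difference $d>1$, the estimates for $h(A)$ and $h(A-1)$ give
\[
f(A)=(1-4\gamma)\Phi(A)+W\alpha(A)+B\sqrt k\,\beta(A)+O(\sqrt k).
\]
The implied constant is independent of $B$ once $k$ is large in terms of $B$.

If $\alpha(A)\ne0$, then (\ref{eq:Phi}) and (\ref{eq:W}) give $|f(A)|\ge k^{0.52}-O(B\sqrt k)>t$. If $\alpha(A)=0$, then all prime factors of $d$ exceed $k^{1/5}$. Hence $\Phi(A)=0$ and $\beta(A)\ne0$, so $|f(A)|>t$ if $B$ is large enough. Thus $f$ is $t$-free on $[n]$.

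Finally, $f([jk+k/2])=j(t+2+4\gamma)-(1-4\gamma)k/2+O(1)$. This is at most $q$ for some
\[
j=\frac{q+(1-4\gamma)k/2}{t+2+4\gamma}-O(1),
\]
and $(j+2)k\le n$. By Lemma \ref{lem:free}, $M>jk\ge(1-7\gamma)N^*$.
\end{proof}

We can now combine the three constructions.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $k_0$ such that
\[
(1-\varepsilon)N(k,t,q)-2k\le M(k,t,q)\le N(k,t,q)
\]
for all integers $k\ge k_0$, $q\ge0$ and $0\le t<k$ with $t\equiv k\pmod2$.
\end{theorem}

\begin{proof}
Blocks are progressions, so $M\le N$. As $M\ge k$ and $N\le\max\{k,N^*\}$, it suffices to prove $M\ge(1-\varepsilon)N^*-2k$ for $\varepsilon<\frac12$. By Proposition \ref{prop:odd}, we may assume that $k$ is even and $t$ is one of finitely many values. Put $\gamma=\varepsilon/7$ and $C=\lceil1/\varepsilon\rceil$. If $q\le Ck$, apply Proposition \ref{prop:mid}. If $q>Ck$, then $N^*\le(1+\varepsilon/2)kq/(t+2)$, and Proposition \ref{prop:adic} gives the bound.
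\end{proof}

The following example shows that $k$ has to be large, and that a loss linear in $k$ is unavoidable. In both parts we may assume, after a change of sign, that all $k$-blocks have weight at least $t+2$.

\begin{example}\label{ex:needed}\rm
(a) Let $k=4$ and $t=0$. Negative terms are at least $4$ apart. If $f(x)=f(x+4)=-1$ and $x+6\le n$, then $\{x,x+2,x+4,x+6\}$ has weight zero. So a sequence without zero-sum $4$-progressions has weight at least $3n/5-O(1)$. Thus $M\le5q/3+O(1)$, while $N=2q+O(1)$.

(b) Let $8\mid k$, $t=k/2$, $b=k/4-1$ and $q=2(t+2)-b$, so that $N=2k+b+1$. For $2k-b<n<N$ we have $f([n])\ge2(t+2)-|n-2k|\ge q$. If $f([n])=q$, then $n=2k+b$ and the negative terms occupy exactly $[b]$, $k+[b]$ and $2k+[b]$. Then $\{1,3,\dots,2k-1\}$ has weight $t$. Thus $M\le2k-b+1=(\frac79+o(1))N$.
\end{example}

\section{Zero-sum $\{-r,s\}$-sequences without zero-sum progressions}

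The construction of this section superposes several periodic functions with different periods close to $k$. From Section 2 it needs only (\ref{eq:per}) and Lemma \ref{lem:small}.

\begin{theorem}\label{thm:rs}
Let $r$ and $s$ be positive integers, and put $\nu=1+\lfloor\frac{r+s}r\rfloor+\lfloor\frac{r+s}s\rfloor\ge4$. For every $\varepsilon>0$ and every $k$ divisible by $r+s$,
\[
M(r,s,k)=\frac{rs}{(r+s)^2}k^2+O_{r,s,\varepsilon}\big(k^{1+1/\nu+\varepsilon}\big).
\]
\end{theorem}

\begin{proof}
The upper bound is Sun's \cite{Sun}. For the lower bound we may assume that $\gcd(r,s)=1$, that $\varepsilon<1/(3\nu)$, and that $k$ is large. Put
\[
\kappa=\frac{rk}{r+s},\qquad b=k-\kappa,\qquad\mu=\frac{rs}{(r+s)^2},\qquad U=\Z\cap\left[-\frac{r+s}s,\frac{r+s}r\right].
\]
Then $|U|=\nu$, and $-\kappa\le u\mu k\le b$ for $u\in U$. We look for $f$ of the form $(r+s)\chi-r$, with $\chi$ taking values in $\{0,1\}$. A $k$-progression $A$ is then zero-sum exactly when $\chi(A)=\kappa$.

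Let $G=\lceil k^\varepsilon\rceil$, $H=\lceil k^{1/\nu+\varepsilon}\rceil$ and $Z=6\nu H$. Let $\mathcal P$ be the set of primes $p\le G$ that divide $k-u$ for some $u\in U$, and fix one such $u=u(p)$. Put $\ell_p=G^2c_p$, with $c_p$ from Lemma \ref{lem:small} for $D=k$. Then $|\mathcal P|=o(\log k)$ and $\sum_{p\in\mathcal P}p\ell_p\le H$. Let $\sigma_u=1$ for $u\ge0$ and $\sigma_u=-1$ for $u<0$. Call an integer tuple $(h_u)_{u\in U}$ \emph{admissible} if
\[
H<h_u\le2H\ \text{ for }u\ne0,\qquad\sum_u\sigma_uh_u+\sum_p\ell_p=\kappa+1.
\]
There are $H^{\nu-1}$ admissible tuples, and each has $|h_0-\kappa|\le2\nu H$.

Given such a tuple, let $I_0=(k-h_0,k]$, and let $I_u=(b-uZ,b-uZ+h_u]$ for $u\ne0$. Choose disjoint sets $B_p$, each consisting of $\ell_p$ consecutive multiples of $p$. Place $B_p$ among the $H$ integers just before $I_{u(p)}$ if $u(p)\ge0$, and inside $I_{u(p)}$ otherwise. Define
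\[
\chi_u=\sigma_u\one_{I_u+(k-u)\Z}+\sum_{p:\,u(p)=u}\one_{B_p+(k-u)\Z},\qquad\chi=\sum_{u\in U}\chi_u.
\]
Each $\sigma_u\chi_u$ takes values in $\{0,1\}$.

\medskip\noindent\emph{Claim 1: There is an interval of length $\mu k^2-O(kZ)$, and at most $k^2/4$, on which $f$ takes values in $\{-r,s\}$ and has weight zero.}

Let $m=\lfloor\mu k\rfloor-CZ$ for a large integer constant $C$, and call $(ik,(i+1)k]$ the $i$th \emph{row}. We have $\chi_0=0$ on $[1,b-Z/2]$ and $\chi_0=1$ on $(b+Z/2,k]$. For $u\ne0$, the $i$th copy of the support of $\chi_u$ lies within $Z/4$ of $ik+b-u(Z+i)$. For $-1\le i\le m+1$, these copies lie in row $i$, at distance at least $Z$ from its ends, and they are pairwise disjoint. They lie where $\chi_0=0$ if $u>0$, and where $\chi_0=1$ if $u<0$. Hence $f$ takes values in $\{-r,s\}$ on $(-r,(m+1)k]$, and each of the rows $0,\dots,m$ has weight $r+s$.

Let $n_0=mk+b-Z$. Then $f=s$ on $(-r,0]$ and $f=-r$ on $(n_0-m/2,n_0]$. Since $(r+s)\mu k=rb$,
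\[
f([n_0])=(r+s)m-rb+O(Z)=-(r+s)CZ+O(Z),
\]
with implied constants independent of $C$. For large $C$ we can therefore write $-f([n_0])=is+jr$ with $0\le i<r$ and $0\le j=O(CZ)$. The interval $(-i,n_0-j]$ proves the claim.

\medskip\noindent\emph{Claim 2: For some admissible tuple, $\chi(A)\ne\kappa$ for all $k$-progressions $A$ with difference $d\le k$.}

Let $a$ be the first term of $A$, and put $g_u=\gcd(d,k-u)$. Shorten or extend $A$ to $k-u$ terms and apply (\ref{eq:per}) to $\chi_u$. This gives
\begin{equation}\label{eq:chi}
\chi(A)=\sum_u\sigma_ug_u|I_u\cap(a+g_u\Z)|+\sum_pg_{u(p)}|B_p\cap(a+g_{u(p)}\Z)|+E,
\end{equation}
with $0\le E\le\nu^2$. The error is nonnegative because $\chi_u\ge0$ for $u>0$ and $\chi_u\le0$ for $u<0$. In particular, $\chi(A)\ge\kappa+1$ if all $g_u=1$.

Suppose that $1<\max g_u\le G$. The term of $I_u$ in (\ref{eq:chi}) is $\sigma_uh_u+O(G)$. The term of $B_p$ is $\ell_p+O(G)$ if $p\nmid d$, and $p\ell_p\one_{p\mid a}+O(G)$ if $p\mid d$. Some $p\in\mathcal P$ divides $d$, so Lemma \ref{lem:small} gives
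\[
\chi(A)-\kappa=G^2\sum_{p\in\mathcal P,\ p\mid d}c_p(p\one_{p\mid a}-1)+O(G\log k)\ne0.
\]

It remains to count the admissible tuples that fail for some $A$ with $\max g_u>G$. There are $k^{o(1)}$ choices of $(g_u)$; fix one. In (\ref{eq:chi}), the intersection with $I_u$ has size $\lfloor h_u/g_u\rfloor$ or one more. The intersection with $B_p$ has one of at most three sizes, which do not depend on $(h_u)$. So $\chi(A)=\kappa$ forces
\[
\sum_u\sigma_ug_u\lfloor h_u/g_u\rfloor
\]
to take one of $O(3^{|\mathcal P|})=k^{o(1)}$ prescribed values. Fix this value too.

Choose distinct $v,w\in U$ with $g_v$ largest and $g_w$ smallest. All $g_u$ divide $d$, and their pairwise greatest common divisors are less than $\nu$. So $\prod g_u=O(k)$ and $g_w=O(k^{1/\nu})$. Fix the $h_u$ with $u\ne v,w$, in one of $O(H^{\nu-2})$ ways. Then $\lfloor h_w/g_w\rfloor$ is determined modulo $g_v/\gcd(g_v,g_w)\ge G/\nu$. As $h_w$ ranges over an interval of length $O(H)$, this leaves $O(H/G+g_w)=O(Hk^{-\varepsilon})$ values of $h_w$. Each of them determines $h_v$.

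Altogether at most $H^{\nu-1}k^{-\varepsilon+o(1)}<H^{\nu-1}$ tuples fail, which proves Claim 2. The two claims give $M(r,s,k)\ge\mu k^2-O(kZ)$.
\end{proof}

\section{Existence of zero-sum progressions below the block threshold}

For blocks, the error term corresponding to that of Theorem \ref{thm:rs} is $O(k)$. We now show that this fails for progressions. We use the large sieve \cite{Mo} in the following form: for real $a_1,\dots,a_X$,
\begin{equation}\label{eq:sieve}
\sum_{p\le\sqrt X}p\sum_{h\bmod p}\Big(\sum_{y\equiv h\ (p)}a_y-\frac1p\sum_ya_y\Big)^2\le2X\sum_ya_y^2.
\end{equation}

\begin{theorem}\label{thm:below}
For every positive integer $D$ there is an infinite arithmetic progression of even integers $k$ for which $M(1,1,k)\le k^2/4-Dk$.
\end{theorem}

\begin{proof}
Let $k$ be even and large, and let $n\ge k^2/4-Dk$. Suppose that $f:[n]\to\{-1,1\}$ has weight zero and no zero-sum $k$-progression. Implied constants depend only on $D$. We shall impose finitely many congruences on $k$, also depending only on $D$, and we take $k$ large compared with their moduli.

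By the interpolation lemma \cite[Lemma 2.1]{CHM}, the $k$-progressions of difference $d$ in one class modulo $d$ have weights of the same sign. We may assume that all $k$-blocks have weight at least $2$. Following \cite{CHM}, write $n=mk+b$ with $0\le b<k$. For $0\le i\le m$, the complement of $(ik,ik+b]$ is a union of $m$ blocks, so this interval has weight at most $-2m$. Hence $(ik+b,(i+1)k]$ has weight greater than $2m$ for $i<m$. It follows that $m=k/4+O(1)$ and $b=k/2+O(1)$, and that $f$ differs from $\Phi$ in $O(1)$ places in each row $(ik,(i+1)k]$ with $i<m$.

Let $e=f-\Phi$ on $[mk]$, and let $Y$ be its support. By (\ref{eq:Phi}), $f(A)=e(A)$ for every $k$-progression $A\subseteq[mk]$ of odd difference. The sequence $f([ik])-2i$ is nondecreasing, starts at $0$, and is at most $b-2m=O(1)$ for $i=m$. So
\[
\eta(i,c)=e([ik+c])-2i\qquad(0\le i<m,\ 1\le c\le k)
\]
is bounded. It is nondecreasing in $i$. In $c$, it is nondecreasing for $c\le k/2$ and nonincreasing for $c\ge k/2$.

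Partition the points $ik+c\in Y$ into \emph{strands}, according to the sign of $e$ and the value of $\eta(i,c)$. In a positive strand, two points with $i\le i'$ and $c<c'$ would give $\eta(i',c')>\eta(i',c)\ge\eta(i,c)$, which is impossible. So a positive strand has at most one point per row, and $c$ is nonincreasing along it. Similarly, a negative strand has at most one point per row, and $c$ is nondecreasing along it. Fix an integer $J=O(1)$ that bounds both the number of strands and the number of points of $Y$ in any $k$-block. Put $u_0=8J$.

Call a prime $p$ \emph{good} if all $k$-progressions of difference $p$ in $[mk]$ have weight at least $2$.

\medskip\noindent\emph{Claim 1: Let $\mathcal P$ be a fixed finite set of odd primes dividing $k-u_0$. The primes in $\mathcal P$ that are not good have reciprocal sum at most $C_1$, where $C_1$ depends only on $D$.}

Give the point $ik+c$ the label $u_0i+c\le u_0k$, which is congruent to it modulo each $p\in\mathcal P$. On a negative strand the labels are distinct. From each positive strand, discard every point that shares its label with a later point of that strand. Between two such points, in rows $i<i'$, the value of $c$ drops by $u_0(i'-i)$. Working greedily from the first discarded point, we cover the rows of all discarded points by disjoint intervals $[i,i')$ of this kind. So each strand loses at most $k/(2u_0)$ points.

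Let $a_y$ be the total $e$-weight of the remaining points with label $y$. Then $|a_y|\le2J$ and $\sum a_y\ge2m-k/8\ge k/4$. By (\ref{eq:sieve}), the primes $p\in\mathcal P$ for which some class $h$ has $\sum_{y\equiv h}a_y<k/(8p)$ have reciprocal sum $O(1)$. For any other $p\in\mathcal P$, each class modulo $p$ in $[mk]$ has $e$-weight at least $k/(8p)$. Such a class splits into $k$-progressions of difference $p$ and a remainder with at most $Jp$ points of $Y$. So one of these progressions has positive weight, and by interpolation $p$ is good.

\medskip
Next we bound the total excess of the progressions with a fixed odd difference $p$. The number of these progressions in $[mk]$ that contain $x$ is a unimodal function of $x$, bounded by $k$. The partial sums of $e-2/k$ are bounded. Partial summation therefore gives
\begin{equation}\label{eq:excess}
\sum_A(f(A)-2)\le C_2k,
\end{equation}
where $A$ runs over the $k$-progressions of difference $p$ in $[mk]$, and the positive integer $C_2$ depends only on $D$.

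We now choose the congruences. Put $U=100C_2$ and $V=2U+1$. Let $j_0$ be large in terms of $J$ and $V$. Choose $j_1$ so that the primes in $(2^{Vj_0},2^{Vj_1}]$ have reciprocal sum greater than $V+C_1+3\cdot2^V$. For $j_0<j\le j_1$ and $|u|\le U$, choose distinct primes $g_{u,j}\in(2^j,2^{j+1}]$. Let $\mathcal P$ consist of all other primes in $(2^{Vj_0},2^{Vj_1}]$. We require that $k$ be even and
\[
k\equiv u\pmod{g_{u,j}}\ \text{ for all }u,j,\qquad k\equiv u_0\pmod p\ \text{ for all }p\in\mathcal P.
\]
By Claim 1, the good primes in $\mathcal P$ have reciprocal sum greater than $3\cdot2^V>\sum_{j\ge1}2^{V-j/2}$. Hence, for some $j\in(j_0,j_1]$ and $H=2^{Vj}$, the set $\mathcal G$ of good primes in $\mathcal P$ up to $H$ satisfies $|\mathcal G|\ge2^{-j/2}H$.

For $|u|\le U$, say that $x\in Y$ has \emph{type $u$} if $x+(k-u)p\in Y$ for at least $|\mathcal G|/(3V)$ primes $p\in\mathcal G$.

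\medskip\noindent\emph{Claim 2: At most $k/40$ points of $Y$ have no type.}

Ignore the $O(H)$ points of $Y$ within $3Hk$ of an end of $[mk]$. For any other $x\in Y$ and $p\in\mathcal G$, call the pair $(x,p)$ \emph{matched} if $x+(k-u)p\in Y$ for some $|u|\le U$. Call it \emph{crowded} if $x+up\in Y$ for some $0<|u|\le U$. Each $x$ lies in at most $2JU$ crowded pairs.

Suppose that $(x,p)$ is neither matched nor crowded. Let $w(z)$ be the weight of the $k$-progression with first term $z$ and difference $p$, so that $w(z+p)-w(z)=e(z+kp)-e(z)$. Then $w(x+up)$ is constant for $-U\le u\le0$, and equals a different constant for $1\le u\le U$. As $p$ is good, at least $U$ of these progressions have weight at least $4$. For a given $p$, each progression arises from at most two such $x$, since the pairs are not crowded. By (\ref{eq:excess}), there are at most $C_2k/U=k/100$ such $x$.

So, apart from at most $k/50$ points, every $x$ under consideration is matched with at least $|\mathcal G|/2-2JU\ge|\mathcal G|/3$ primes. Such a point has a type, and the claim follows.

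\medskip
Finally, let $d=\prod_{|u|\le U}g_{u,j}$. This number is odd, and $H\le d\le2^VH$. There are at least $k/(5d)$ disjoint intervals of length $dk$ in $[mk]$. By Claim 2, one of them, $I$, contains at most $d/8$ points of $Y$ with no type.

Let $I'$ be the interval of length $3dk$ with the same first point as $I$. It contains at most $3dJ$ points of $Y$. If $x\in I$ has type $u$, then at least $|\mathcal G|/(3V)$ of them are congruent to $x$ modulo $k-u$. So the points of type $u$ in $I$ occupy at most
\[
\frac{9VJd}{|\mathcal G|}\le9VJ2^{V+j/2}
\]
classes modulo $k-u$, and hence at most that many classes modulo its divisor $g_{u,j}$. Summing over $u$, the points of $Y\cap I$ occupy at most
\[
\frac d8+9V^2J2^{V-j/2}d<d
\]
classes modulo $d$. Thus some class modulo $d$ meets $I$ in a $k$-progression $A$ that misses $Y$. Then $f(A)=\Phi(A)=0$, a contradiction.
\end{proof}

\section{Open problems}

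The exact value of $M(r,s,k)$, asked for in \cite{CHM}, remains unknown. By Theorems \ref{thm:rs} and \ref{thm:below}, the difference $k^2/4-M(1,1,k)$ is $O(k^{6/5+\varepsilon})$ but not $O(k)$. The exponent $6/5$ comes from the five periods $k-2,\dots,k+2$ for which there is room in the construction of Section 3.

\begin{problem}
Is $k^2/4-M(1,1,k)\ge k^{6/5-o(1)}$ for infinitely many even $k$?
\end{problem}

For general $r$ and $s$ we have treated only zero-sum sequences and zero-sum progressions.

\begin{problem}
Does Theorem \ref{thm:main} extend to $\{-r,s\}$-sequences, uniformly in $t$ and $q$?
\end{problem}

\end{document}
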